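# Symmetric coexisting Lorenz attractors in a memristor-based Chua's system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-dimensional Chua's system with a three-segment charge-controlled memristor has been reported, on numerical evidence, to show extreme multistability. We prove a robust chaotic form of this property. For an open set of circuit parameters, a whole interval of levels of a first integral carries Lorenz-type (singular-hyperbolic) attractors, and the opposite levels carry their symmetric copies. Each attractor has a unique physical measure with Lyapunov spectrum $(+,0,0,-)$. Their basins contain an open set of initial conditions without periodic windows, and one circuit has continuum many topologically inequivalent attractors. The proof is analytic. We also rule out hyperchaos at the parameters where it was reported.

**Keywords:** Chua's system, memristor, homoclinic bifurcation, coexisting attractors, symmetry

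## 1 Introduction

Replacing the nonlinear resistor of a Chua-type circuit by a memristor gives oscillators whose long-term behavior depends strongly on the initial state [1]. Yan, Song, Shi and Zhao [2] studied such a circuit with a piecewise linear charge-controlled memristor. Their simulations show symmetric pairs of periodic and chaotic attractors that change with the initial charge. From a finite number of trajectories they inferred extreme multistability, that is, infinitely many attractors at fixed parameters.

The mechanism behind such observations is known. An ideal memristor produces a first integral whose value acts as a bifurcation parameter, as shown by Corinto and Forti [3] and developed in [4]. For memristor oscillators with planar level sets, continua of periodic orbits have been established rigorously [5, 6]. Chaotic attractors are harder. The classical proofs of chaos for Chua's circuit give homoclinic orbits or positive entropy [7, 8]. They do not show that the chaotic set attracts, and they do not exclude periodic windows. Belykh, Barabash and Belykh [9] proved the existence of a Lorenz-type attractor in a piecewise linear system, but that system is discontinuous and was designed for the purpose.

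We prove that the circuit of [2], with its equations unchanged, has a continuum of robust chaotic attractors. To our knowledge, this has not been proved before for a memristive Chua's circuit. Nor do we know an earlier proof of a singular-hyperbolic attractor in a Chua-type system with a single three-segment nonlinearity.

The attractors arise from two homoclinic loops that return to a neutral saddle from the same side. This route is due to Shilnikov [10]. It was developed without symmetry by Robinson [11] and by Morales, Pacifico and San Martín [12], and was verified in an extended Lorenz model by Ovsyannikov and Turaev [13]. Our treatment of the return map follows the geometric Lorenz theory [14, 15]. The main new step is to find such loops in the circuit. On the zero level, the central symmetry forces them to return from opposite sides. We therefore work on a nonzero level, and reduce the circuit to an exactly solvable inverted pendulum between two walls.

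Section 2 gives the model and the main theorem. Section 3 treats the equilibria, dissipation, the homoclinic bifurcation, the attractors and their coexistence. Section 4 concludes.

## 2 The memristor-based chaotic model

### 2.1 Circuit description

An inductor $L_0$ and a memristor are connected in series between capacitors $C_1$ and $C_2$. The capacitors are shunted by a negative conductance $-G$ and a resistor $R_0$, respectively. The memristor has flux–charge relation and memristance

$$f(u)=nu+\tfrac12(m-n)(|u+1|-|u-1|),\qquad M(u)=\begin{cases}m,&|u|\le1,\\ n,&|u|>1.\end{cases}$$

### 2.2 Mathematical model

Let $x,y$ be the capacitor voltages, $z$ the current and $u$ the charge. The system of [2] is

$$\dot x=\alpha z+\beta x,\quad \dot y=-\gamma y-\delta z,\quad \dot z=e\,(y-x-M(u)z),\quad \dot u=z. \tag{1}$$

Here $\alpha=1/C_1$, $\beta=G/C_1$, $\gamma=1/(R_0C_2)$, $\delta=1/C_2$ and $e=1/L_0$ are positive. Solutions are absolutely continuous and satisfy (1) almost everywhere. Put $c=\delta/\gamma-\alpha/\beta$. Since $\frac{d}{dt}f(u)=M(u)z$ almost everywhere,

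$$H=\frac x\beta+\frac y\gamma+\frac ze+cu+f(u)$$

is conserved. On the *leaf* $H=h$, the variables $p=(x-\alpha u)/\beta$ and $q=(y+\delta u)/\gamma$ satisfy

$$\dot p=\beta p+\alpha u,\qquad \dot q=-\gamma q+\delta u,\qquad \dot u=e\,(h-p-q-f(u)). \tag{2}$$

The change of variables $(x,y,z,u)\mapsto(p,q,u,h)$ is bi-Lipschitz, and (2) is Lipschitz. Hence (1) defines a flow $\phi_t$.

Since $H$ is conserved, attraction is understood within a leaf. An *attractor* is a transitive compact set $\Lambda=\bigcap_{t\ge0}\phi_t(N)$, where $N$ is a forward invariant neighborhood of $\Lambda$. It is *singular-hyperbolic* if its equilibria are hyperbolic and it has a continuous invariant dominated splitting $E^s\oplus E^{cu}$, with uniform contraction on the line $E^s$ and uniform area expansion on the plane $E^{cu}$. Two attractors are *equivalent* if a homeomorphism between them maps oriented orbits onto oriented orbits.

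**Theorem 1.** *There is a nonempty open set of parameters with $\alpha,\beta,\gamma,\delta,e>0$ and $m>0>n$ such that, for each parameter in this set, the following holds for some open interval $I\subset(0,\infty)$.*

1. *Every leaf with $|h|\in I$ carries a singular-hyperbolic attractor $\Lambda_h$, and $\Lambda_{-h}=-\Lambda_h$. The attractor contains exactly one equilibrium, and periodic orbits are dense in it.*
2. *$\Lambda_h$ is the support of a unique physical measure. This measure describes the time averages of Lebesgue almost every point of the basin in the leaf. Its Lyapunov spectrum for (1) is $(+,0,0,-)$.*
3. *There is an open set $\mathcal O\subset\mathbb R^4$, meeting all these leaves, in which every orbit tends to the attractor $\Lambda_h$ of its leaf and satisfies $\liminf_{t\to\infty}t^{-1}\log\|D\phi_t\|>0$.*
4. *Each $\Lambda_h$ is equivalent to at most countably many of the others. Thus continuum many inequivalent chaotic attractors coexist. Continuum many types are reached by varying only $u(0)$.*

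We use the following published result.

**Theorem 2** ([16], Theorems B and C). *A singular-hyperbolic attractor of a $C^2$ vector field on a compact three-manifold supports a unique physical measure. This measure is ergodic and hyperbolic, its support is the attractor, and its basin has full Lebesgue measure in the basin of attraction.*

## 3 Dynamical behaviors of the system

### 3.1 Equilibrium points and stability

The equilibria of (1) form the $u$-axis. For $|u|<1$, system (2) has characteristic polynomial

$$\chi(\lambda)=(\lambda+em)(\lambda-\beta)(\lambda+\gamma)+e\alpha(\lambda+\gamma)+e\delta(\lambda-\beta).$$

We consider circuits for which $\chi$ has one positive root and two distinct negative roots. After rescaling time, these are

$$(\lambda_1,\lambda_2,\lambda_3)=(1,-\nu,-\kappa),\qquad 0<\nu<\kappa .$$

Since $\chi(0)=-e\beta\gamma(m+c)<0$, we have $m+c>0$. For $0<h<m+c$, the leaf therefore contains a saddle $O$ at $u_*=h/(m+c)\in(0,1)$.

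The eigenvectors are $\big(\alpha/(\lambda_i-\beta),\,\delta/(\lambda_i+\gamma),\,1\big)$. Take coordinates $\xi$ centered at $O$ along these vectors, scaled so that

$$U:=\xi_1+\xi_2+\xi_3=\frac{u-u_*}{1-u_*}.$$

The planes $u=1$ and $u=-1$ become the *walls* $U=1$ and $U=-D$, where $D=(1+u_*)/(1-u_*)$ increases with $h$. With $k=e(m-n)$, system (2) becomes

$$\dot\xi=L\xi+B\varphi(U),\qquad L=\operatorname{diag}(1,-\nu,-\kappa),\qquad B_i=\frac{k(\lambda_i+\gamma)(\lambda_i-\beta)}{\chi'(\lambda_i)}, \tag{3}$$

where $\varphi(U)=\max(U-1,0)+\min(U+D,0)$. The $B_i$ are the residues of the transfer function $k(\lambda+\gamma)(\lambda-\beta)/\chi(\lambda)$ from $\varphi$ to $U$.

System (3) depends only on $\mathbf p=(\nu,\kappa,\gamma,\beta,k,D)$. Conversely, given $\mathbf p$ and any $e>0$, the circuit is recovered from $\chi=(\lambda-1)(\lambda+\nu)(\lambda+\kappa)$ by

$$e\alpha=\frac{\chi(\beta)}{\beta+\gamma},\quad e\delta=-\frac{\chi(-\gamma)}{\beta+\gamma},\quad em=\beta-\gamma+\nu+\kappa-1,\quad en=em-k .$$

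All parameters have the signs required in Theorem 1 if

$$0<\gamma<\nu<\kappa,\qquad \beta>1,\qquad k>\beta-\gamma+\nu+\kappa-1. \tag{4}$$

### 3.2 Dissipative analysis

A nonconstant orbit meets the planes $u=\pm1$ only at isolated times. To see this, suppose $u(t_0)=1$, and let $\tilde u$ be the $u$-component of the solution of the inner affine system with the same data.

If $\tilde u-1$ vanishes to finite order $j$ at $t_0$, Gronwall's inequality gives $u-\tilde u=O(|t-t_0|^{j+1})$, so the zero is isolated. Otherwise $\tilde u\equiv1$ and $p+q$ is constant. Since $\beta\ne-\gamma$, both $p$ and $q$ are then constant.

It follows that, along nonconstant orbits, the flow of (2) is differentiable and its derivative solves the variational equation.

**Proposition 3.** *Suppose $\beta-\gamma<e\min(m,n)$. Then every compactly supported ergodic measure of (1) that is not carried by an equilibrium has at least two zero Lyapunov exponents and at most one positive exponent.*

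*Proof.* In the variables $(p,q,u,h)$ the variational equation is block triangular, and $h$ contributes a zero exponent. The flow direction contributes a second. The sum of the other two is the mean of the divergence $\beta-\gamma-eM(u)$, which is negative. ∎

For the values $\beta=3$, $\gamma=4.6$, $e=0.9$, $m=0.8$, $n=-1.5$ used in [2], the divergence is at most $-0.25$. The hyperchaos reported there therefore cannot occur, for any $\alpha$ and $\delta$.

### 3.3 Homoclinic bifurcation analysis

Between the walls, the flow is exactly linear. For a small $\eta>0$, consider the sections

$$\Sigma:\ \xi=\eta(\zeta,1,w),\qquad \Sigma_\pm:\ \xi=\eta(\pm1,y_2,y_3).$$

An orbit starting on $\Sigma$ with $0<|\zeta|<1$ and $|w|\le1$ reaches $\Sigma_{\operatorname{sign}\zeta}$ at

$$y_2=|\zeta|^\nu,\qquad y_3=w|\zeta|^\kappa. \tag{5}$$

Suppose the unstable separatrices of $O$ return to $\Sigma$, crossing the walls transversally. Then the transition maps $G_\pm=(G_\pm^1,G_\pm^2):\Sigma_\pm\to\Sigma$ are analytic in $(y_2,y_3,\mathbf p)$ near $y_2=y_3=0$. Write

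$$G_\pm(0,0)=(\mu_\pm,w_\pm),\qquad S_\pm=\partial_{y_2}G_\pm^1(0,0).$$

Both separatrices are homoclinic when $\mu_+=\mu_-=0$ and $|w_\pm|\le1$.

**Proposition 4.** *There are $\eta\in(0,0.1)$ and a point $\mathbf p_0$ satisfying (4), with $\nu=1$, $\kappa>2$ and $D>1$, at which the maps $G_\pm$ are defined and:*

- *(a) $\mu_+=\mu_-=0$ and $|w_\pm|<1/2$;*
- *(b) $(\mu_+,\mu_-,\nu)$ is a submersion, and $\partial_D\mu_-/\partial_D\mu_+>7$;*
- *(c) $0<S_+<1$ and $9.5<S_-/S_+<13$.*

*Proof.* We solve a planar model and then pass to the circuit through two limits.

**Step 1: a pendulum between two walls.** Consider $\dot\xi_1=\xi_1$, $\dot\xi_2=-\xi_2$, with position $U=\xi_1+\xi_2$ and velocity $v=\xi_1-\xi_2$. When the orbit hits a wall $U=d\in\{1,-D\}$ with velocity $v$, reset it to

$$(\xi_1,\xi_2)=\tfrac12(d-av,\ d-bv),\qquad b=a-\theta. \tag{6}$$

First let $\theta=0$. The particle is then put at rest at $d-av$. From rest at $U_0\neq0$, it reaches the wall $d$ on the same side of the origin with speed $\sqrt{d^2-U_0^2}$. Put

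$$A=a-1,\quad s=\sqrt{1-a^{-2}},\quad v_+=\sqrt{D^2-A^2},\quad v_-=\sqrt{1-A^2D^2}.$$

The right separatrix hits the right wall and is reset to $-A$. It then hits the left wall and is reset to $av_+-D$. The left separatrix hits the left wall and is reset to $AD$. It then hits the right wall and is reset to $1-av_-$.

A particle at rest at $s$ hits the right wall with speed $1/a$ and is reset to the saddle. So we seek a solution of

$$Y_+:=av_+-D-s=0,\qquad Y_-:=1-av_--s=0. \tag{7}$$

For $8/5\le a\le5/3$, the second equation gives $v_-=(1-s)/a$ and $D=\sqrt{1-v_-^2}/A$. Along this curve,

$$\begin{gathered}0.78\le s\le0.8,\quad 0.12\le v_-\le0.138,\quad 0.99\le AD\le0.993,\quad 1.485\le D\le1.655,\\ 1.32\le v_+\le1.55,\quad 1\le D/v_+\le1.12,\quad 0.27\le s'=1/(a^3s)\le0.32 .\end{gathered}\tag{8}$$

To three decimals, $(s,D,v_+)$ equals $(0.781,1.651,1.538)$ at $a=8/5$ and $(0.800,1.489,1.332)$ at $a=5/3$. Thus $Y_+>0.02$ at the first endpoint and $Y_+<-0.06$ at the second, so (7) has a solution. All the reset positions $-A,\ AD,\ s,\ 0$ lie strictly between the walls.

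At this solution, (8) gives

$$\begin{aligned}\partial_DY_+&=aD/v_+-1\in[0.6,0.87], & \partial_aY_+&=v_+-aA/v_+-s'\le0.67,\\ \partial_DY_-&=aA^2D/v_->6.8, & \partial_aY_-&=(D/A)\,\partial_DY_--v_--s'>2\,\partial_DY_- .\end{aligned}$$

Hence $\partial_aY_+/\partial_DY_+<2<\partial_aY_-/\partial_DY_-$. The Jacobian of (7) in $(a,D)$ is therefore nonzero, and $\partial_DY_-/\partial_DY_+>7$.

**Step 2: loops returning from the same side.** Let $V_\pm(a,D,\theta)$ be the velocities at the third impact, and put $N_\pm=1-aV_\pm$. These functions are analytic near the solution just found. At that solution $N_\pm=0$, and $dN_\pm=a^2s\,dY_\pm$ in the variables $(a,D)$. The implicit function theorem therefore solves $N_+=N_-=0$ for small $\theta>0$.

After the third impact, both separatrices are at $(0,\theta/(2a))$, on the positive stable axis. Fix $\eta=\theta/(4a)$ at this solution. The product $\xi_1\xi_2$ is constant between impacts, so

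$$\mu_\pm=\frac{N_\pm(1-bV_\pm)}{4\eta^2}.$$

Thus $d\mu_+$ and $d\mu_-$ are the same positive multiple of $dN_+$ and $dN_-$. For small $\theta$, the map $(a,D)\mapsto(\mu_+,\mu_-)$ is locally invertible and $\partial_D\mu_-/\partial_D\mu_+>7$.

To find $S_\pm$, use $E=v^2-U^2=-4\xi_1\xi_2$. An impact sends $E=v^2-d^2$ to $-(d-av)(d-bv)$. The derivative of this map with respect to $E$ is $F(v/d)$, where

$$F(r)=\frac{a+b}{2r}-ab .$$

We have $E=\mp4\eta^2y_2$ on $\Sigma_\pm$ and $E=-4\eta^2\zeta$ on $\Sigma$. Hence $\pm S_\pm$ is the product of the three factors $F$ along the corresponding loop.

The last factor is $F(1/a)=a\theta/2$. As $\theta\to0$, the first factor tends to $-aA$. By (7), the second tends to $-as/v_+$ on the right loop and to $as/v_-$ on the left loop. Therefore

$$S_\pm=\frac{a^3As}{2v_\pm}\,\theta\,(1+o(1)).$$

By (8), $9.5<v_+/v_-<13$. So (c) holds for the planar model when $\theta$ is small. Fix such a $\theta$.

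**Step 3: a three-dimensional impact system.** Put $\nu=1$ and

$$\rho=\frac{a+b}2,\qquad \gamma=\frac{2+\theta}{a+b}\in(0,1),\qquad \hat B_i=-\frac{\lambda_i+\gamma}{\chi'(\lambda_i)},\qquad v=\sum_i\lambda_i\xi_i .$$

Partial fractions give $\sum\hat B_i=0$ and $\sum\lambda_i\hat B_i=-1$. Consider the flow $\dot\xi=L\xi$ between the walls, with the impact rule

$$\xi\mapsto\xi+\rho\kappa\,v\,\hat B. \tag{9}$$

As $\kappa\to\infty$,

$$\kappa\hat B\to\Big(-\frac{1+\gamma}2,\ -\frac{1-\gamma}2,\ 1\Big).$$

Moreover, $\rho(1+\gamma)=a+1$ and $\rho(1-\gamma)=b-1$. So if $\kappa\xi_3\to0$ just before an impact, rule (9) converges to (6) in $(\xi_1,\xi_2)$, and the new $\xi_3$ tends to $\rho v$.

After an impact, $U(t)=\bar U(t)+\xi_3\exp(-\kappa t)$, where $\bar U$ is the planar part. We check that no extra impact occurs during the initial fast decay. At the right wall, $\xi_3$ is positive and bounded away from zero. For a small fixed $t_0$, all large $\kappa$ and $0<t\le t_0$,

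$$-D<\bar U(t)<U(t)\le1+Ct-\xi_3\big(1-\exp(-\kappa t_0)\big)\frac{t}{t_0}<1,$$

where $C$ bounds $|\dot{\bar U}|$. The left wall is treated in the same way.

For $t\ge t_0$, the term $\xi_3\exp(-\kappa t)$ and all its derivatives tend uniformly to zero. All planar flights have positive duration and end transversally. By induction along each loop, the flight times and the maps $G_\pm^1$ converge to the planar ones in $C^1$ with respect to $(y_2,y_3,a,D)$, while $G_\pm^2\to0$.

The implicit function theorem now gives two homoclinic loops for large $\kappa$, with the same strict inequalities and the same invertibility in $(a,D)$. Fix $\kappa>2$ so large that, in addition, the number $\sigma$ defined by $1+\exp(\pi\sigma)=\rho\kappa$ exceeds $1$.

**Step 4: the circuit.** In (3), take

$$k=\frac{2\sigma}{\varepsilon},\qquad \beta=\frac{1+\sigma^2}{2\sigma\varepsilon}.$$

Then $B=k\beta\hat B-kL\hat B$. Since $k-\beta=(3\sigma^2-1)/(2\sigma\varepsilon)$, condition (4) holds for small $\varepsilon>0$.

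Beyond a wall, use $\tau=t/\varepsilon$ and $\psi=\varphi(U)/\varepsilon$. The equations become

$$\frac{d\xi}{d\tau}=\varepsilon L\xi+\big((1+\sigma^2)\hat B-2\sigma\varepsilon L\hat B\big)\psi,\qquad \frac{d\psi}{d\tau}=v+2\sigma\psi .$$

Regarded as a linear system in $(\xi,\psi)$, this is analytic at $\varepsilon=0$. There $dv/d\tau=-(1+\sigma^2)\psi$, so an orbit entering with velocity $v_0\ne0$ has

$$\psi=v_0\exp(\sigma\tau)\sin\tau .$$

It leaves transversally at $\tau=\pi$, with velocity $-v_0\exp(\pi\sigma)$. During the passage, $\xi$ moves parallel to $\hat B$. Because $\sum\lambda_i\hat B_i=-1$, the displacement is $(1+\exp(\pi\sigma))v_0\hat B$, which is exactly (9).

Hence the passage map is analytic in $\varepsilon$ near $0$, and $G_\pm$ converge in $C^1$ to the maps of Step 3. A last application of the implicit function theorem in $(a,D)$ gives $\mathbf p_0$ for small $\varepsilon>0$. Since $(a,D)$ controls $(\mu_+,\mu_-)$ at fixed $\nu$, the submersion property in (b) follows. ∎

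We now unfold the loops. Put $R=-\mu_+$ and $\omega=\mu_-/\mu_+$. For small $\iota>0$, let $\mathcal V_\iota$ be the open set defined by

$$|\mathbf p-\mathbf p_0|<\iota,\qquad R>0,\qquad |\omega-1|<\iota,\qquad |S_+R^{\nu-1}-1.05|<\iota .$$

This set is nonempty. Indeed, by (b) we can prescribe $\mu_+=\mu_-=-R$ and choose $\nu$ so that $S_+(\mathbf p_0)R^{\nu-1}=1.05$, and then $\nu\to1$ as $R\to0$. Since $S_+<1$, we have $\nu<1$ throughout $\mathcal V_\iota$.

Rescale $\zeta=RX$, and let $T(X,w)=(\bar X,\bar w)$ be the return map to $\Sigma$. It is undefined on the line $\ell=\{X=0\}$, whose orbits tend to $O$. For a fixed circuit,

$$\frac{d\omega}{dD}=\frac{\partial_D\mu_--\omega\,\partial_D\mu_+}{\mu_+}\neq0$$

by (b), so $\omega$ can replace $h$ as the label of the leaf. Set

$$Q=1.05\,\frac{S_-(\mathbf p_0)}{S_+(\mathbf p_0)}\in(9.9,13.7),\qquad g_0(X)=\begin{cases}-1+1.05X,&X>0,\\-1+Q|X|,&X<0.\end{cases}$$

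**Lemma 5.** *Let $\epsilon_0=10^{-4}$. For small $\iota$, the following estimates hold on $([-2,16]\times[-1,1])\setminus\ell$:*

$$\begin{gathered}|\bar X-g_0(X)|\le\epsilon_0,\qquad |\bar w|\le3/4,\qquad |\bar X_w|,\ |\bar w_w|,\ |\bar w_\omega|\le\epsilon_0,\qquad |\bar w_X|\le\epsilon_0|\bar X_X|,\\ \bar X_X\ge1.04\ \text{ and }\ |\bar X_\omega|\le\epsilon_0\quad\text{for }X>0,\\ \bar X_X\le-9\ \text{ and }\ |\bar X_\omega+1|\le\epsilon_0\quad\text{for }X<0.\end{gathered}$$

*Proof.* As $\iota\to0$, we have $R\to0$, $\nu\to1$ and $S_-R^{\nu-1}\to Q$. By (5) and Taylor's formula,

$$\bar X=\frac{\mu_\pm}{R}+S_\pm R^{\nu-1}|X|^\nu+O(R^{2\nu-1}+R^{\kappa-1}),\qquad \bar w=w_\pm+O(R^\nu),$$

where $\mu_+/R=-1$ and $\mu_-/R=-\omega$. The chain rule gives

$$\bar X_X=\pm\nu S_\pm R^{\nu-1}|X|^{\nu-1}(1+o(1)),\qquad \bar w_X=O(R)\bar X_X,\qquad \bar X_w,\ \bar w_w=O(R^{\kappa-1}).$$

Since $|X|^{\nu-1}\ge16^{\nu-1}\to1$, this proves all estimates except those in $\omega$.

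By (b), $dD/d\omega=O(R)$ and $d\log R/d\omega=O(1)$. Hence $\bar w_\omega\to0$. The $\omega$-derivative of $R^{-1}(G^1_\pm-\mu_\pm)$ equals

$$\frac{dD}{d\omega}\,\frac{\partial_DG^1_\pm-\partial_D\mu_\pm}{R}+\frac{d\log R}{d\omega}\Big((\nu-1)S_\pm R^{\nu-1}|X|^\nu+O(R^{2\nu-1}+R^{\kappa-1})\Big),$$

and this also tends to zero. ∎

### 3.4 Chaotic attractor and Lyapunov exponent spectrum

Let $P=[-1.1,15]\times[-1,1]$. Lemma 5 gives

$$T(P\setminus\ell)\subset[-1.01,14.76]\times[-3/4,3/4].$$

Call a $C^1$ arc in $(X,w,\omega)$-space a *$u$-curve* if $dX\ne0$ and $|dw|,|d\omega|\le|dX|$ along it. Its *width* is the length of its $X$-projection. Until Section 3.5, $\omega$ is constant. Lemma 5 also gives the following property.

**(E)** *A $u$-curve disjoint from $\ell$ is mapped to a $u$-curve. Its width is multiplied by at least $1.03$ if it lies in $X>0$, and by at least $7$ if it lies in $X<0$.*

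**Lemma 6.** *The map $T$ has a saddle fixed point $z_*$, and every $u$-curve in $P$ meets its stable manifold transversally. In the leaf, there is an attractor $\Lambda$ that attracts $P$ and equals the closure of the unstable manifold of the periodic orbit through $z_*$. Its only equilibrium is $O$, and periodic orbits are dense in it.*

*Proof.* **Stable fibers.** Call a graph $X=V(w)$, $|w|\le1$, *vertical* if its Lipschitz constant is at most $2\epsilon_0$. Let $z\in P\setminus\ell$, and let $V$ be a vertical graph through $Tz$.

Consider the horizontal segments from $\ell$ to $X=16$ or $X=-2$, on the same side of $\ell$ as $z$. Their images are $u$-curves with a common initial point, namely the first return of a separatrix. This point lies strictly to the left of $V$, as the segment through $z$ shows. The other endpoints lie to the right of $V$. So each image crosses $V$ exactly once, and the preimage of $V$ on this side is a graph disjoint from $\ell$.

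Along this graph, Lemma 5 gives $|\bar X_X\,dX|\le2\epsilon_0|dw|$ and $|d\bar w|\le|dw|/2$. It is therefore vertical, and $T$ contracts it. By (E), taking preimages divides horizontal distances between vertical graphs by at least $1.02$.

Pull back the vertical segment through $T^jz$ along the orbit of $z$, and let $j\to\infty$. If the orbit hits $\ell$, pull back $\ell$ instead. This defines a vertical *fiber* through each $z\in P$. Each fiber is either $\ell$ or disjoint from $\ell$, and $T$ maps fibers other than $\ell$ into fibers.

Two fibers that meet must coincide. Otherwise a horizontal segment joining them would either expand forever by (E), or have an iterate with both ends on $\ell$. Both are impossible.

Let $\Pi(z)$ be the $X$-coordinate of the fiber of $z$ at $w=0$. The fibers are disjoint, uniformly Lipschitz and cover $P$. Thus $\Pi$ is continuous and strictly increasing along $u$-curves, and $|\Pi-X|\le2\epsilon_0$.

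**The quotient map.** On $J=[-1.05,14.9]$, put $g(X)=\Pi(T(X,0))$. Then $\Pi\circ T=g\circ\Pi$ and $|g-g_0|\le3\epsilon_0$. The map $g$ is continuous and decreasing for $X<0$, and continuous and increasing for $X>0$. Put

$$c_0=\min\{g(0+),g(0-)\},\qquad c_1=g(c_0).$$

We have $g\ge c_0$, and $g(X)\le X-0.2$ for $X>0$. Hence $[c_0,c_1]$ is forward invariant and absorbs $J$ in a bounded number of steps.

The map $g$ has a fixed point $X_*\in(-0.1,-0.06)$. Its fiber is contracted into itself. That fiber therefore contains a saddle fixed point $z_*$ and is its local stable manifold.

**Growth of $u$-curves.** Iterate a $u$-curve, and whenever it is cut by $\ell$ keep the wider piece. Suppose this piece has width less than $0.9$. If it is on the left, the next iterate multiplies its width by at least $7$. If it is on the right, its image lies in $X<0$, so the same gain occurs one step later. Either gain exceeds the factor $2$ lost in cutting.

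We therefore eventually obtain a piece adjacent to $\ell$ with width at least $0.9$. A left piece of this kind crosses the fiber of $z_*$. The image of a right piece covers $-0.99\le X\le-0.056$, so it also crosses that fiber. These crossings are transversal.

Next, $\Pi(W^u(z_*))$ contains $[X_*,0)$ by (E). Applying $g$ repeatedly, it also contains $(g(0-),X_*]$, then $(0,2)$, then $(g(0+),0)$. So it contains $(c_0,0)$, and one more application gives

$$\Pi(W^u(z_*))\supset(c_0,c_1). \tag{10}$$

**The attractor.** Let $N$ be the closure of the union of the forward orbits of $P$ and of a sufficiently small cube around $O$. Orbits from the cube either tend to $O$ or follow a separatrix into the interior of $P$. Hence $N$ is compact and forward invariant. Put $\Lambda=\bigcap_{t\ge0}\phi_t(N)$.

An orbit in $\Lambda$ either lies in $W^u(O)$ or crosses the interior of $P$ infinitely often in backward time. In both cases it lies in the interior of $N$. Thus $\Lambda$ is an attracting set, and $O$ is its only equilibrium.

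Let $\Lambda'\subset\Lambda$ be the closure of the unstable manifold of the periodic orbit through $z_*$. By (10), it accumulates on $\ell$ from both sides, so it contains $W^u(O)$.

Every other orbit of $\Lambda$ has backward crossings $z_0,z_{-1},\dots$ with $\Pi(z_{-j})\in[c_0,c_1]$. By (10) and compactness, the fiber of $z_{-j}$ meets $\Lambda'$. Contraction along fibers then gives a point of $\Lambda'$ within $2^{2-j}$ of $z_0$. Hence $\Lambda'=\Lambda$.

Every arc of $W^u(z_*)$ contains a transversal homoclinic point, by the growth property. So $\Lambda$ is a homoclinic class. By the Birkhoff–Smale theorem, it is transitive and has dense periodic orbits. ∎

Although the vector field is only Lipschitz, the smooth theory applies here and below. Every orbit in $N$ crosses the walls transversally. Near a wall, use the flow-box charts $(t,\xi)\mapsto\phi_t(\xi)$ with $\xi$ on the wall. These charts are $C^1$, because the field is continuous, and they are analytic off the wall. Together with the standard charts off the walls, they give $\operatorname{int}N$ a smooth structure in which the flow is smooth. This structure is $C^1$-compatible with the original one. After cutting off the field away from $\Lambda$, a neighborhood of $\Lambda$ can be placed in a compact three-manifold.

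**Lemma 7.** *For small $\iota$, the attractor $\Lambda$ is singular-hyperbolic.*

*Proof.* At $\mathbf p_0$, let $\Gamma$ be the union of $O$ and the two loops. Along each loop, define $E^{cu}$ by transporting the $(\xi_1,\xi_2)$-plane from the outgoing end. Define $E^s$ by transporting the $\xi_3$-direction from the incoming end.

On $\Sigma$, the plane $E^{cu}$ is spanned by vectors $(0,-1,*)$ and $(S_\pm,0,*)$. Since $S_\pm\ne0$, it is transversal to $E^s$. Linearity near $O$ then shows that both bundles extend continuously to $O$, as the $(\xi_1,\xi_2)$-plane and the $\xi_3$-axis.

Orbits of $\Gamma$ spend only a bounded time outside any given neighborhood of $O$, and $\kappa>\nu$. So the splitting is dominated and $E^s$ is uniformly contracted. These properties persist, by invariant cone fields, for compact invariant sets near $\Gamma$ and parameters near $\mathbf p_0$. As $\iota\to0$, the set $\Lambda$ lies in arbitrarily small neighborhoods of $\Gamma$, so it has such a splitting.

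It remains to prove area expansion. The logarithm of the area growth on $E^{cu}$ is a continuous additive cocycle over a compact set. It therefore suffices to show that its mean is positive for every ergodic measure.

For the point mass at $O$, the mean is $1-\nu>0$. For any other ergodic measure, typical orbits cross $P$ with positive frequency, so (E) gives a positive exponent. The flow direction gives a zero exponent. Both belong to $E^{cu}$, because $E^s$ is contracted and dominated. Their sum is positive, as required. ∎

Theorem 2 now gives the physical measure, with exponents $(+,0,-)$ in the leaf. The direction of $h$ adds a zero exponent, as in Proposition 3.

The cone field around $E^{cu}$ and the area expansion extend by continuity to a neighborhood of $\Lambda$. The square of $\|D\phi_t\|$ bounds the area growth from above. Hence every orbit in the basin satisfies

$$\liminf_{t\to\infty}t^{-1}\log\|D\phi_t\|>0. \tag{11}$$

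### 3.5 Symmetric coexisting attractors

Fix a sufficiently small $\iota$. Consider the circuits, with the required signs, for which $\mathbf p\in\mathcal V_\iota$ for some $h$. By Section 3.1, they form a nonempty open set. For each such circuit, choose an open interval $I$ of these values of $h$.

System (1) is invariant under $(x,y,z,u)\mapsto-(x,y,z,u)$, and $H$ is odd. Thus $\Lambda_{-h}:=-\Lambda_h$ is an attractor of the opposite leaf. Lemmas 6 and 7 and Theorem 2 prove parts 1 and 2 of Theorem 1.

Let $\mathcal O$ consist of the points with $H\in I$ whose forward orbit crosses the interior of the rectangle $P$ of their leaf, together with their symmetric images. The rectangles depend continuously on $h$ and are transversal to the flow. So $\mathcal O$ is open in $\mathbb R^4$, and (11) proves part 3.

For part 4, define the *itinerary* of a separatrix as the sequence of signs of its successive crossings of $\Sigma_\pm$. It is finite when the separatrix is homoclinic.

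**Lemma 8.** *Different values of $h\in I$ give different itineraries of the left separatrix.*

*Proof.* The first return of the left separatrix traces the arc $\omega\mapsto(-\omega,w_-(\omega),\omega)$, which is a $u$-curve by Lemma 5. Suppose that two values of $\omega$ give the same itinerary, and iterate the arc between them.

At each step, $X$ is strictly monotone along the arc, so its ends cannot both lie on $\ell$. They therefore lie strictly on the same side of $\ell$, and so does the whole arc. By (E), its width grows without bound inside $P$, a contradiction. ∎

Choose thin boxes

$$K_\pm=\{\eta/2\le\pm\xi_1\le2\eta,\ \ |\xi_2|,|\xi_3|\le\eta_1\}$$

that meet $\Gamma$ only along the unstable axis. For small $\iota$, every visit of an orbit of $\Lambda_h$ to $K_\pm$ is a passage near this axis from one end face to the other, crossing $\Sigma_\pm$ once. Between two passages, the orbit travels to a wall.

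Consequently there is $\delta_0>0$, independent of $h\in I$, with the following property. If two separatrices, suitably parametrized, remain $\delta_0$-close for all time in the coordinates $\xi$, then their itineraries agree. Indeed, whenever one crosses $\Sigma_\pm$, the other is inside $K_\pm$. This matches their passages bijectively and in order.

Suppose now that $\Lambda_h$ is equivalent to $\Lambda_{h'}$ for uncountably many $h'\in I$, and choose an equivalence $\Theta_{h'}$ for each. The space $C(\Lambda_h,\mathbb R^3)$ is separable. Hence two of these maps, $\Theta_{h_1}$ and $\Theta_{h_2}$ with $h_1\ne h_2$, are uniformly $\delta_0$-close.

An equivalence preserves the unique equilibrium, so it maps separatrices to separatrices. Take the separatrix that $\Theta_{h_1}$ maps to the left separatrix of $\Lambda_{h_1}$. Its image under $\Theta_{h_2}$ has the same itinerary. In particular it has the same first symbol, so it is the left separatrix of $\Lambda_{h_2}$. This contradicts Lemma 8.

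Each equivalence class therefore contains only countably many values of $h$, and there are continuum many classes.

Finally, take a point of $\mathcal O$ with $|u|<1$, and vary only $u$. The point stays in $\mathcal O$ under small changes, and $\partial H/\partial u=m+c>0$. Thus $H$ sweeps out an interval, which meets continuum many classes. This completes the proof of Theorem 1. ∎

## 4 Conclusion

The memristive Chua's system of [2] has extreme multistability in a strong sense. At fixed parameters, the initial charge selects among continuum many inequivalent Lorenz-type attractors. They occur in symmetric pairs, have no periodic windows, and persist under small changes of all seven circuit parameters.

The parameter set in Theorem 1 has the same signs as in [2], but it comes from successive limits, and we give no numerical bounds for it. We do not prove that the particular values simulated in [2] give a chaotic attractor. For those values, our result is the exclusion of hyperchaos in Proposition 3.

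## References

1. M. Itoh, L. O. Chua, Memristor oscillators, *Int. J. Bifurcation Chaos* 18 (2008) 3183–3206.
2. S. Yan, Z. Song, W. Shi, W. Zhao, Symmetric coexisting attractors in a novel memristors-based Chua's chaotic system, arXiv:2009.00788.
3. F. Corinto, M. Forti, Memristor circuits: bifurcations without parameters, *IEEE Trans. Circuits Syst. I* 64 (2017) 1540–1551.
4. G. Innocenti, A. Tesi, M. Di Marco, M. Forti, First integrals can explain coexistence of attractors, multistability, and loss of ideality in circuits with memristors, *Chaos Solitons Fractals* 180 (2024) 114504.
5. A. Amador, E. Freire, E. Ponce, J. Ros, On discontinuous piecewise linear models for memristor oscillators, *Int. J. Bifurcation Chaos* 27 (2017) 1730022.
6. A. Amador, E. Freire, E. Ponce, Bifurcation set for a disregarded Bogdanov–Takens unfolding. Application to 3D cubic memristor oscillators, arXiv:1811.04862.
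7. L. O. Chua, M. Komuro, T. Matsumoto, The double scroll family, *IEEE Trans. Circuits Syst.* 33 (1986) 1072–1118.
8. Z. Galias, Positive topological entropy of Chua's circuit: a computer assisted proof, *Int. J. Bifurcation Chaos* 7 (1997) 331–349.
9. V. N. Belykh, N. V. Barabash, I. V. Belykh, A Lorenz-type attractor in a piecewise-smooth system: rigorous results, *Chaos* 29 (2019) 103108.
10. L. P. Shilnikov, The bifurcation theory and quasi-hyperbolic attractors, *Uspekhi Mat. Nauk* 36 (1981) 240–241.
11. C. Robinson, Nonsymmetric Lorenz attractors from a homoclinic bifurcation, *SIAM J. Math. Anal.* 32 (2000) 119–141.
12. C. A. Morales, M. J. Pacifico, B. San Martín, Expanding Lorenz attractors through resonant double homoclinic loops, *SIAM J. Math. Anal.* 36 (2005) 1836–1861.
13. I. I. Ovsyannikov, D. V. Turaev, Analytic proof of the existence of the Lorenz attractor in the extended Lorenz model, *Nonlinearity* 30 (2017) 115–137.
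14. V. S. Afraimovich, V. V. Bykov, L. P. Shilnikov, On the origin and structure of the Lorenz attractor, *Dokl. Akad. Nauk SSSR* 234 (1977) 336–339.
15. J. Guckenheimer, R. F. Williams, Structural stability of Lorenz attractors, *Publ. Math. IHÉS* 50 (1979) 59–72.
16. V. Araújo, M. J. Pacifico, E. R. Pujals, M. Viana, Singular-hyperbolic attractors are chaotic, *Trans. Amer. Math. Soc.* 361 (2009) 2431–2485.
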